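\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\newtheorem{defn}[prop]{Definition}
\newtheorem{expl}[prop]{Example}
\newtheorem{rem}[prop]{\it Remark}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\trdeg}{\mathrm{trdeg}}
\newcommand{\tW}{\widetilde{W}}

\begin{document}

\title{Birational solidity in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

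\begin{abstract}
We prove that the existence of a birational map to a strict Mori fiber space is preserved by specialization, with no assumption on the singularities. In particular, a very general deformation of a birationally solid Fano variety is birationally solid. We also prove that solidity is Zariski open in every family whose solid members have finite, or more generally bounded, pliability. Openness in all families is shown to be equivalent to a uniform bound on the number of Sarkisov links needed to reach a fibration. This partially answers a question of Zhuang.
\end{abstract}

\maketitle

\section{Introduction}

A Fano variety is \emph{birationally solid} if it is not birational to a strict Mori fiber space, that is, to one whose base has positive dimension \cite{AO}. Every birationally rigid Fano variety is solid, and every solid Fano variety of dimension at least two is irrational. Rigidity behaves poorly in moduli: birational rigidity is not open \cite{CG}, and birational superrigidity, although constructible \cite[Corollary 7.8]{SC}, is not even locally closed \cite{Zhu}. In these examples, however, the deformations that lose rigidity remain solid. This led Zhuang to ask whether solidity is an open condition in $\bQ$-Gorenstein families of Fano varieties \cite[Question 5.2]{Zhu}. The question is listed as open in the survey \cite{DGO}.

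Openness amounts to two properties: stability under generization, and constructibility. Our first result establishes the former in full generality.

\begin{thm}\label{thm:specialization}
Let $f:\cX\to T$ be a flat projective family of integral varieties and let $b\ge1$. Then the set of $t\in T$ such that $\cX_t$ is birational to a Mori fiber space with base of dimension at least $b$ is a countable union of closed subsets of $T$.

In particular, if $f$ is a family of Fano varieties over an irreducible base and one fiber is birationally solid, then a very general fiber is birationally solid.
\end{thm}

Thus what was observed in the examples above is a general fact. Taking $b=\dim\cX_t-1$, we see that the existence of a conic bundle structure specializes as well. By comparison, rationality specializes in smooth families \cite{KT}, but not in families with terminal singularities \cite{Tot}. The same proof applies to reducible degenerations.

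\begin{thm}\label{thm:component}
Let $\cX\to C$ be a flat projective morphism to a smooth curve. Assume that a very general fiber is integral and birational to a Mori fiber space with base of dimension at least $b\ge1$. Then the same is true of every irreducible component of multiplicity one of every fiber.
\end{thm}

We next turn to constructibility, which depends on the set of Fano models of a solid variety. The \emph{degree} of a birational map $\varphi:(X,H)\dashrightarrow(X',H')$ between polarized varieties of dimension $n$ is the number $(p^*H+q^*H')^n$, where $p$ and $q$ are the projections from the graph of $\varphi$. Terminal Fano varieties of dimension $n$ are always polarized by a fixed very ample multiple of $-K$.

\begin{defn}\label{defn:bounded}
A birationally solid Fano variety $X$ has \emph{bounded pliability} if there is an integer $D$ such that every Mori fiber space birational to $X$ is the target of some birational map from $X$ of degree at most $D$.
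\end{defn}

This does not depend on the polarization of $X$. It holds whenever $X$ has only finitely many Mori fiber space models up to isomorphism, however large its birational automorphism group is. For instance, it holds for birationally rigid varieties and for the birigid ones of \cite{CM,CG}. In general it says that the models of $X$ form a constructible set in moduli (Remark \ref{rem:constructible}).

\begin{thm}\label{thm:open}
Let $f:\cX\to T$ be a flat projective family of Fano varieties.
\begin{enumerate}
\item If $T$ is irreducible and a very general fiber is birationally solid of bounded pliability, then so is every fiber over a dense open subset of $T$.
\item If every birationally solid fiber has bounded pliability, then the set of $t\in T$ such that $\cX_t$ is birationally solid is Zariski open.
\end{enumerate}
\end{thm}

We do not know whether every solid Fano variety over $\bC$ has bounded pliability, so we do not obtain a complete answer to Zhuang's question. What remains is exactly a boundedness statement in the Sarkisov program.

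\begin{thm}\label{thm:links}
For each $n$, the following are equivalent.
\begin{enumerate}
\item Birational solidity is Zariski open in every $\bQ$-Gorenstein family of Fano varieties of dimension $n$.
\item There is an integer $\ell$ such that every $\bQ$-factorial terminal Fano variety of dimension $n$ and Picard number one which is not birationally solid is connected to a strict Mori fiber space by at most $\ell$ Sarkisov links.
\end{enumerate}
\end{thm}

The proof of Theorem \ref{thm:specialization} is a relative form of Matsusaka's theorem on the specialization of ruledness (see \cite[IV.1]{Kol}). We restrict the valuation of the special fiber to the function field of the base of the fibration and apply the ruled residue theorem. A related specialization argument, for fibrations in curves, appears in \cite{CCJS}. The proof of Theorem \ref{thm:open} combines this with the boundedness of Fano varieties \cite{Bir}. The idea that the latter bounds Sarkisov links, and so leads to constructibility statements, is due to Shokurov and Choi \cite[\S 7]{SC}. We prove the form that we need.

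Theorems \ref{thm:specialization} and \ref{thm:component} are proved in \S\ref{sec:specialization}. In \S\ref{sec:links} we study Sarkisov links in families. In \S\ref{sec:open} we prove Theorems \ref{thm:open} and \ref{thm:links}, observe that openness fails over the field $\bC(u,v)$, and end with two questions.

\subsection*{Notation and conventions}

The ground field is $\bC$ unless we say otherwise. A \emph{Fano variety} is a projective klt variety with ample anticanonical divisor. It is \emph{Mori--Fano} if it is $\bQ$-factorial and terminal of Picard number one; equivalently, if it is terminal and its class group has rank one. Mori fiber spaces have $\bQ$-factorial terminal singularities. A \emph{family} is a flat projective morphism, with geometrically integral fibers, to a reduced scheme of finite type.

Given a (polarized) family $\cX\to T$, we fix a countable algebraically closed subfield $k_0\subseteq\bC$ over which it is defined. When $T$ is irreducible, a closed point of $T$ is called \emph{generic} if it lies in no proper closed subset defined over $k_0$. A very general point is generic. The generic points form one orbit of $\Aut(\bC/k_0)$, and the fibers over them are obtained from the geometric generic fiber over $k_0$ by extension of algebraically closed fields. In particular, if one of these fibers is solid, or satisfies Definition \ref{defn:bounded} with a given $D$, then all of them do.

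\section{Specialization of uniruled fibrations}\label{sec:specialization}

In this section we prove Theorems \ref{thm:specialization} and \ref{thm:component}. Rational connectedness of the fibers of a fibration need not survive specialization, but uniruledness does. It is convenient to work with function fields.

\begin{defn}
Let $L/\kappa$ be a finitely generated field extension of transcendence degree $n$ and let $1\le k\le n$. We say that $L/\kappa$ has property $(U_k)$ if there are finitely generated extensions $\kappa\subseteq F\subseteq L$ and $F\subseteq E$, with $\trdeg(F/\kappa)=n-k$, and an $F$-embedding of finite degree
\[L\hookrightarrow E(z),\]
where $z$ is transcendental over $E$. A variety has $(U_k)$ if its function field does.
\end{defn}

Since $E$ is algebraically closed in $E(z)$, we may replace $F$ by its algebraic closure in $L$. Thus a complex variety $X$ has $(U_k)$ if and only if there is a dominant rational map $X\dashrightarrow B$ whose general fiber is irreducible and uniruled of dimension $k$.

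For a geometrically integral variety, $(U_k)$ is preserved by extension of the ground field. If it holds over the algebraic closure, then it holds over a finite extension. It also descends along an extension of algebraically closed fields $\kappa\subseteq\kappa'$: it is expressed by finitely many varieties and dominant rational maps, which can be spread out over a $\kappa$-variety and restricted to a general $\kappa$-point.

\begin{lem}\label{lem:Mfs}
A projective variety $X$ of dimension $n$ is birational to a Mori fiber space with base of dimension at least $b$ if and only if it has $(U_k)$ for some $k\le n-b$.
\end{lem}

\begin{proof}
The general fiber of a Mori fiber space is Fano, hence uniruled. Conversely, suppose that $X$ has $(U_k)$, and choose a morphism $\widetilde X\to B$ of smooth projective varieties representing the fibration. Its general fiber is uniruled, so $K_{\widetilde X}$ is not pseudo-effective over $B$. By \cite[Corollary 1.3.3]{BCHM}, a minimal model program over $B$ ends with a Mori fiber space. Its base dominates $B$ and so has dimension at least $n-k$.
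\end{proof}

We use two facts about valuations. Write $\overline F$ for the residue field of a valued field $F$. First, for every extension of valued fields $F\subseteq L$ one has
\begin{equation}\label{eq:trdeg}
\trdeg(\overline L/\overline F)\le\trdeg(L/F),
\end{equation}
and $\overline L/\overline F$ is finite when $L/F$ is. The second fact is the ruled residue theorem of Nagata and Ohm \cite{Ohm}: if a valuation on $E(z)$ has residue field transcendental over $\overline E$, then this residue field has the form $E_1(z_1)$, where $E_1/\overline E$ is finite and $z_1$ is transcendental over $E_1$.

\begin{prop}\label{prop:valuation}
Let $K\subseteq L$ be an extension of valued fields. Assume that $L/K$ and $\overline L/\overline K$ are finitely generated of the same transcendence degree $n$. If $L/K$ has $(U_k)$, then so does $\overline L/\overline K$.
\end{prop}

\begin{proof}
Choose $F$, $E$ and $L\subseteq E(z)$ as in the definition. Extend the valuation from $L$ to $E(z)$ and restrict it to $E$ and $F$. By \eqref{eq:trdeg},
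\[\trdeg(\overline F/\overline K)\le n-k,\qquad \trdeg(\overline L/\overline F)\le k.\]
The left hand sides add up to $n$, so both inequalities are equalities.

The residue field $\overline{E(z)}$ is finite over $\overline L$. Hence it is finitely generated of transcendence degree $n$ over $\overline K$, and all its subextensions are finitely generated. On the other hand,
\[\trdeg(\overline E/\overline K)\le\trdeg(E/K)=n-1.\]
The ruled residue theorem therefore gives $\overline{E(z)}=E_1(z_1)$ with $\overline F\subseteq\overline E\subseteq E_1$. The fields $\overline F$ and $E_1$, together with the inclusion $\overline L\subseteq E_1(z_1)$, show that $\overline L/\overline K$ has $(U_k)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:specialization}]
We may assume that all fibers have dimension $n$. By Lemma \ref{lem:Mfs}, it suffices to show that for each $k$ the set $T_k$ of points whose fiber has $(U_k)$ is a countable union of closed subsets. Every closed point of $T$ is a generic point of a unique irreducible closed subset $Z$ defined over $k_0$, and there are countably many such $Z$. It is therefore enough to prove that $Z\subseteq T_k$ as soon as one generic point of $Z$ lies in $T_k$.

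We may assume that $\dim Z>0$. By the remarks on change of ground field, there is a finite extension $K$ of $\bC(Z)$ such that $\cX_K$ has $(U_k)$ over $K$. Let $t\in Z$ be any closed point. Choose a point above $t$ on the normalization of $Z$ in $K$, and a divisorial valuation of $K$ centered at this point. Let $R$ be its valuation ring and $\kappa$ its residue field.

The scheme $\cX_R$ is flat over $R$, and its special fiber $\cX_t\otimes_\bC\kappa$ is integral. The local ring of $\cX_R$ at the generic point of this fiber is a discrete valuation ring, since its maximal ideal is generated by a uniformizer of $R$. By Proposition \ref{prop:valuation}, $\cX_t\otimes_\bC\kappa$ has $(U_k)$. Passing to the algebraic closure of $\kappa$ and descending to $\bC$, we get $t\in T_k$.

For the last statement take $b=1$. If one fiber is solid, then none of the countably many closed subsets is equal to $T$.
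\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:component}]
Let $n$ be the relative dimension, and let $Y$ be a component of multiplicity one of the fiber over $c\in C$. By Lemma \ref{lem:Mfs}, there are an integer $k\le n-b$ and a finite cover $C'\to C$ by a smooth curve such that $\cX_{\bC(C')}$ has $(U_k)$. Let $c'\in C'$ lie over $c$. The fiber of $\cX\times_CC'$ over $c'$ is $\cX_c$, which is reduced at the generic point of $Y$. Hence the local ring of $\cX\times_CC'$ at this point is a discrete valuation ring with residue field $\bC(Y)$. We conclude by Proposition \ref{prop:valuation} and Lemma \ref{lem:Mfs}.
\end{proof}

\begin{rem}
Proposition \ref{prop:valuation} makes no assumption on the characteristic. So a Fano variety is also solid if it has an $n$-dimensional geometrically integral reduction modulo $p$ that, over the algebraic closure of the residue field, has $(U_k)$ for no $k<n$.
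\end{rem}

\section{Sarkisov links in families}\label{sec:links}

We fix the dimension $n$ throughout this section. By \cite{Bir}, terminal Fano varieties of dimension $n$, not necessarily $\bQ$-factorial, form a bounded family. We fix integers $m$ and $V$ such that, for each such variety $W$, the divisor $H_W=-mK_W$ is very ample and $(H_W^n)\le V$. Polarizations of birational varieties are compared after pulling them back to a common resolution, and we omit the pullbacks from the notation.

\begin{lem}\label{lem:degree}
Let $D$ be a positive integer.
\begin{enumerate}
\item A composition of two birational maps of degree at most $D$ has degree bounded in terms of $n$ and $D$.
\item Given two polarized families over the same base, the set of points over which the fibers are related by a birational map of degree at most $D$ is constructible.
\item Given a polarized family $\cX\to T$, there are a morphism of finite type $\pi:S\to T$ and a polarized family $\cW\to S$ with the following properties. For each $s\in S$ there is a birational map $\cX_{\pi(s)}\dashrightarrow\cW_s$ of degree at most $D$. Every terminal Fano variety $(W,H_W)$ that is the target of such a map from $\cX_t$ occurs as a fiber over a point of $\pi^{-1}(t)$.
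\end{enumerate}
\end{lem}

\begin{proof}
Let $H,H',H''$ be the three polarizations in (1). We have $(H^n)\ge1$ and $(H'\cdot H^{n-1})\le D$, so $nDH-H'$ is pseudo-effective by Siu's inequality \cite[Theorem 2.2.15]{Laz}. The same holds for $nDH'-H''$. By monotonicity of the volume,
\[(H+H'')^n\le(1+n^2D^2)^n(H^n)\le(1+n^2D^2)^nD.\]

The graphs in (2) are integral subvarieties of bounded degree in the fibers of a projective morphism. They therefore lie in finitely many components of the relative Hilbert scheme. On these components, the condition that a subscheme be integral and project birationally to both factors is constructible. Now (2) follows from Chevalley's theorem.

For (3), the varieties $(W,H_W)$ are fibers of a polarized family over some scheme $S_1$ of finite type. Apply (2) over $T\times S_1$, and let $S$ be the disjoint union of the strata of the resulting constructible set.
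\end{proof}

\begin{lem}\label{lem:generic}
Let $(\cW,H)\to S$ be a polarized family over an irreducible base and let $\rho$ be an integer. Assume that for a dense set of $s\in S$, the fiber $\cW_s$ is a terminal Fano variety with $H_s\sim-mK_{\cW_s}$ and $\operatorname{rank}\Cl(\cW_s)=\rho$. Then the same holds for every $s$ in a dense open subset.
\end{lem}

\begin{proof}
We may shrink $S$ and replace it by a connected \'etale cover. Thus we may assume that $S$ is smooth, that all fibers are normal, and that there is a resolution $\mu:\widetilde\cW\to\cW$ which is smooth over $S$ and restricts to a log resolution $\tW_s\to\cW_s$ of each fiber. We may also assume that the exceptional prime divisors of $\tW_s\to\cW_s$ are exactly the restrictions $E_{1,s},\dots,E_{r,s}$ of those of $\mu$.

Choose $s_0$ in the given dense set. The variety $\tW_{s_0}$ is rationally connected by \cite{Zha}, hence so is every $\tW_s$. In particular $\Pic(\tW_s)=H^2(\tW_s,\bZ)$ for all $s$. For $s=s_0$ we have
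\[mK_{\tW_s}+\mu^*H_s\sim\sum_{i=1}^r a_iE_{i,s}\]
with positive integers $a_i$. Both sides define sections of the local system with fibers $H^2(\tW_s,\bZ)$, so the relation holds for every $s$. It follows that every $\cW_s$ is a terminal Fano variety with $H_s\sim-mK_{\cW_s}$. Finally, the rank of $\Cl(\cW_s)$ is $b_2(\tW_s)-r$, which does not depend on $s$.
\end{proof}

\begin{rem}\label{rem:constructible}
By Lemma \ref{lem:generic} and Noetherian induction, there is a $\bQ$-Gorenstein family over a scheme $\cH$ of finite type whose fibers are exactly the Mori--Fano varieties of dimension $n$, possibly with repetitions. Let $X$ be a solid Fano variety. By Lemma \ref{lem:degree}(2), the points of $\cH$ whose fiber is birational to $X$ form an increasing union of constructible sets, indexed by the degree $D$. Over $\bC$, such a union is constructible if and only if it stabilizes. Hence $X$ has bounded pliability if and only if its birational class is a constructible subset of $\cH$.
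\end{rem}

By the Sarkisov program (\cite{HM}; see also \cite[\S\S 3--4]{BLZ}), any two birational Mori fiber spaces are connected by a chain of Sarkisov links. A link starting from a Mori--Fano variety $X$ is a diagram
\[X\longleftarrow Y\dashrightarrow Y'\longrightarrow Z.\]
Here $Y\to X$ and $Y'\to Z$ are $K$-negative extremal contractions, the first of which is divisorial. The middle map is a sequence of small modifications between $\bQ$-factorial terminal varieties of Picard number two. The nef cones of these varieties cover the movable cone of $Y$, and the two contractions correspond to its two boundary rays. Either $Y'\to Z$ is a strict Mori fiber space, and we call the link \emph{strict}, or it is a divisorial contraction to a Mori--Fano variety.

\begin{lem}\label{lem:midpoint}
For every link as above, there is a terminal Fano variety $W$ isomorphic to $Y$ in codimension one such that the map $X\dashrightarrow W$ has degree at most $2^nV$. Moreover:
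\begin{enumerate}
\item if the link is strict, then $W$ carries a nonzero movable divisor that is not big;
\item otherwise, the map $W\dashrightarrow Z$ has degree at most $2^nV$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $L$ and $L'$ be the pullbacks of very ample divisors on $X$ and $Z$, and write $-K_Y\equiv aL+bL'$. Let $R$ be a general curve in a family of curves that cover the exceptional divisor of $Y\to X$ and are contracted by it. Then $(L\cdot R)=0$, $(L'\cdot R)\ge0$ and $(-K_Y\cdot R)>0$, so $b>0$. The same argument on $Y'$ gives $a>0$. Thus $-K_Y$ lies in the interior of the movable cone. It is therefore nef and big on one of the varieties in the sequence, and the anticanonical morphism of this variety is small. Its image $W$ is a terminal Fano variety.

Under pushforward, $|-mK_W|$ becomes a subsystem of $|-mK_X|$. So $H_X-H_W$ is effective on a common resolution, and
\[(H_X+H_W)^n\le2^n(H_X^n)\le2^nV.\]
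The same argument proves (2). For (1), take the strict transform of $L'$.
\end{proof}

The next lemma shows that strict links cannot appear on a dense set of fibers without appearing on the generic ones.

\begin{lem}\label{lem:two rays}
Let $\cW\to S$ be a family of terminal Fano varieties with class groups of rank two, over an irreducible base. Assume that the fibers over generic points are birationally solid. Then for every $s$ in a dense open subset of $S$, all nonzero movable divisors on $\cW_s$ are big.
\end{lem}

\begin{proof}
Let $W$ be the fiber over a generic point. A small $\bQ$-factorialization of $W$ is of Fano type, hence a Mori dream space \cite{BCHM}. A nonzero movable divisor that is not big would become semiample on a small modification. It would then define a fibration with uniruled fibers over a base of positive dimension, which is impossible by Lemma \ref{lem:Mfs}. So neither boundary ray of the effective cone is movable. These rays are therefore spanned by distinct prime divisors $E_1$ and $E_2$, and the $E_i$-minimal model program gives a birational contraction $W\dashrightarrow V_i$ to a normal projective variety that contracts $E_i$.

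Spread out these divisors and maps, together with common resolutions, over a variety dominating $S$. We find that for every $s$ in a dense open subset, there are distinct prime divisors $E_{1,s},E_{2,s}$ on $\cW_s$ and birational contractions $\varphi_i:\cW_s\dashrightarrow V_{i,s}$ such that $\varphi_i$ contracts $E_{i,s}$.

The divisors contracted by $\varphi_i$ are linearly independent in $\Cl(\cW_s)_\bQ$, and they lie in the kernel of the surjection onto $\Cl(V_{i,s})_\bQ\ne0$. As the rank is two, $E_{i,s}$ is the only one. Let $\lambda_i(G)$ be the degree of $\varphi_{i*}G$ with respect to an ample divisor on $V_{i,s}$. This is a linear form on $\Cl(\cW_s)_\bQ$ that vanishes on $E_{i,s}$ and is positive on every other prime divisor.

If $L$ is a nonzero movable divisor, then $\lambda_1(L)>0$ and $\lambda_2(L)>0$. Hence $L\sim_\bQ aE_{1,s}+bE_{2,s}$ with $a,b>0$. It follows that $L-\epsilon H_{\cW_s}$ is $\bQ$-linearly equivalent to an effective divisor for small rational $\epsilon>0$, so $L$ is big.
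\end{proof}

For a polarized family $\cX\to T$, let $\cP_D(t)$ be the set of isomorphism classes of Mori--Fano varieties that are targets of birational maps from $\cX_t$ of degree at most $D$.

\begin{prop}\label{prop:spread}
Let $\cX\to T$ be a polarized family of Fano varieties of dimension $n$ over an irreducible base, and let $D\le D'$ be positive integers. Assume that the fibers over generic points are birationally solid. Then there is a dense open subset $U\subseteq T$ with the following properties.
\begin{enumerate}
\item For $t\in U$, no member of $\cP_D(t)$ admits a strict link.
\item If $\cP_D(t)\ne\emptyset$ for generic $t$, then the same holds for all $t\in U$.
\item If $\cP_{D'}(t)=\cP_D(t)$ for generic $t$, then the same holds for all $t\in U$.
\end{enumerate}
\end{prop}

\begin{proof}
All three parts use the following construction. Suppose that, for each $t$ in a dense subset of $T$, we are given a terminal Fano variety $W_t$ with class group of a fixed rank $\rho$ and a birational map $\cX_t\dashrightarrow W_t$ of degree bounded independently of $t$. These varieties define points in a parameter space given by Lemma \ref{lem:degree}(3). Take an irreducible component $S$ of their closure that dominates $T$. By Lemma \ref{lem:generic}, after shrinking $S$, all fibers of $\cW\to S$ are terminal Fano varieties with class groups of rank $\rho$. The chosen points are dense in $S$. A very general point of $S$ lies over a generic point of $T$, so the very general fiber of $\cW\to S$ is solid.

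(1) Suppose that some member of $\cP_D(t)$ admits a strict link for a dense set of $t$. Let $W_t$ be the variety given by Lemma \ref{lem:midpoint}. The maps $\cX_t\dashrightarrow W_t$ have bounded degree by Lemma \ref{lem:degree}(1), so the construction applies with $\rho=2$. By Lemma \ref{lem:midpoint}(1), a dense set of fibers of $\cW\to S$ carry a nonzero movable divisor that is not big. This contradicts Lemma \ref{lem:two rays}.

(2) Apply the construction with $\rho=1$, choosing $W_t\in\cP_D(t)$ for each generic $t$. The image of $S$ contains a dense open subset of $T$, and $\cP_D(t)\ne\emptyset$ for every $t$ in this image.

(3) Suppose that there is some $W_t\in\cP_{D'}(t)\setminus\cP_D(t)$ for a dense set of $t$. Apply the construction with $\rho=1$ and degree bound $D'$, and let $\pi:S\to T$ be the projection. Then $\cW_s\in\cP_{D'}(\pi(s))$ for all $s\in S$. The set of $s$ such that $\cW_s\in\cP_D(\pi(s))$ contains the very general point of $S$ by hypothesis, and it is constructible by Lemma \ref{lem:degree}(2). So it contains a dense open subset, and hence one of the chosen points. This is a contradiction.
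\end{proof}

\section{Openness}\label{sec:open}

We now prove the remaining two theorems. We fix a relatively ample line bundle on each family under consideration.

\begin{proof}[Proof of Theorem \ref{thm:open}]
(1) Choose $D$ such that, for generic $t$, the set $\cP_D(t)$ contains every Mori fiber space birational to $\cX_t$. By Lemmas \ref{lem:degree}(1) and \ref{lem:midpoint}, there is an integer $D'\ge D$ with the following property: for every $t\in T$, a link that starts from a member of $\cP_D(t)$ and is not strict ends at a member of $\cP_{D'}(t)$. For generic $t$ we have $\cP_{D'}(t)=\cP_D(t)\ne\emptyset$.

Let $U$ be the open set of Proposition \ref{prop:spread} and let $t\in U$. Then $\cP_D(t)$ is nonempty, none of its members admits a strict link, and every other link from one of its members ends at one of its members. By the Sarkisov program, every Mori fiber space birational to $\cX_t$ belongs to $\cP_D(t)$. Thus $\cX_t$ is solid of bounded pliability.

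(2) Let $N\subseteq T$ be the set of points whose fiber is not solid, and let $Z$ be an irreducible component of its closure. If the fibers over generic points of $Z$ were solid, then by (1) a dense open subset of $Z$ would be disjoint from $N$. This is impossible, since $N\cap Z$ is dense in $Z$. So a very general point of $Z$ lies in $N$. By Theorem \ref{thm:specialization}, $N\cap Z$ is a countable union of closed subsets, and one of them must therefore be $Z$. Hence $N$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:links}]
Assume (2). Let $\cX\to T$ be a family of Fano varieties of dimension $n$, and let $N$ and $Z$ be as in the previous proof. As there, it suffices to rule out the possibility that the fibers over generic points of $Z$ are solid. Suppose that they are. By Proposition \ref{prop:spread}(2), there is an integer $D$ such that $\cP_D(t)\ne\emptyset$ for all $t$ in a dense open subset of $Z$.

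For such a point $t\in N$, choose a chain of at most $\ell$ links from a member of $\cP_D(t)$ to a strict Mori fiber space, and stop it at the first strict link. By Lemmas \ref{lem:degree}(1) and \ref{lem:midpoint}, this strict link starts from a member of $\cP_{D'}(t)$, where $D'$ depends only on $n$, $D$ and $\ell$. These points $t$ are dense in $Z$, which contradicts Proposition \ref{prop:spread}(1) for the degree $D'$.

Conversely, assume (1), and consider the family over $\cH$ from Remark \ref{rem:constructible}. Its non-solid locus is closed. By Noetherian induction, it suffices to bound the number of links over a dense open subset of each irreducible closed subset $Z$ of this locus. Choose a chain of links from the fiber over a generic point of $Z$ to a strict Mori fiber space, ending at the first strict link. It consists of finitely many varieties and maps, which we spread out over a variety dominating $Z$. We check that the result restricts to a chain of links over every point of a dense open subset.

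Terminality, ampleness and relative ampleness, and the dimensions of the exceptional loci and of their images, are all preserved on a dense open subset. The total spaces in the chain have rationally connected resolutions, so the ranks of their class groups are also preserved, as in the proof of Lemma \ref{lem:generic}. Numerically independent Cartier divisors remain independent, since we can spread out curves that distinguish them. Hence these varieties remain $\bQ$-factorial with the same Picard numbers. The contractions therefore remain extremal and of the same types. We obtain a chain of links of the same length for every fiber over a dense open subset of $Z$.
\end{proof}

Over a field that is not algebraically closed, solidity need not be open, even for surfaces. This can be read off from a construction of Addington, Hassett, Tschinkel and V\'arilly-Alvarado.

\begin{expl}\label{ex:sextic}
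Consider general pairs $(X,\Sigma)$, where $X\subseteq\bP^5$ is a smooth cubic fourfold and $\Sigma\subseteq X$ is a sextic elliptic ruled surface, swept out by lines joining two plane cubics. Let $h$ be the hyperplane class. We use the following results of \cite{AHTV}. The quadrics through $\Sigma$ define a fibration $\mathrm{Bl}_\Sigma X\to\bP^2$ whose generic fiber $S$ is a sextic del Pezzo surface over $K=\bC(u,v)$. For a dense set of pairs, $S$ is rational over $K$. For a very general pair, the integral Hodge classes in $H^4(X)$ are spanned by $h^2$ and $\Sigma$, and $(h^2\cdot\Sigma)=6$, $(\Sigma^2)=18$.

We claim that $S$ is birationally solid over $K$ for a very general pair. The class in $X$ of a fiber is $4h^2-\Sigma$, whose intersection number with each of $h^2$ and $\Sigma$ is $6$. The remaining Hodge classes on the blowup are generated by the preimages of curves $C\subseteq\Sigma$. Such a preimage meets a fiber in degree
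\[\deg\bigl(N^\vee_{\Sigma/X}(2)|_C\bigr)=\bigl((h-K_\Sigma)\cdot C\bigr).\]
This equals $3$ both for a ruling and for one of the plane cubics, and these two curves generate the N\'eron--Severi group of $\Sigma$. So every closed point of $S$ has degree divisible by $3$. On the other hand, a geometrically rational conic bundle over a curve has a closed point of degree dividing $4$. The greatest common divisor of the degrees of closed points is a birational invariant of smooth projective varieties, and the claim follows.
\end{expl}

In this example the sections that make $S$ rational have unbounded degree over $\bP^2$. By Proposition \ref{prop:spread}(1), a similar jump over $\bC$ can occur only at the end of chains of links of unbounded length. By Theorem \ref{thm:open} and Remark \ref{rem:constructible}, a positive answer to the following question would exclude this.

\begin{que}
Let $X$ be a birationally solid complex Fano variety. Do the Mori--Fano varieties birational to $X$ form a constructible set in moduli?
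\end{que}

For Zariski openness in a neighborhood of a birationally rigid fiber, one may ask for less.

\begin{que}
Does every birationally solid deformation of a birationally rigid Fano variety have bounded pliability?
\end{que}

\end{document}
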